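\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\GL}{{\rm GL}}
\newcommand{\Ker}{{\rm Ker}\,}
\newcommand{\Id}{{\rm Id}}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\Fbar}{\overline{\mathbb F}_p}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\OO}{\mathcal O}

\begin{document}

\title[Invariants in the Iwahori-Hecke model]{Pro-$p$-Iwahori invariants in the Iwahori-Hecke model for $\GL_2(F)$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a $p$-adic field $F$, Anandavardhanan and Jana introduced a quotient $\pi_r$ of a universal supersingular mod $p$ representation of $\GL_2(F)$ and found a basis of its pro-$p$-Iwahori invariants. We give a short, self-contained proof of their theorem. A direct sum decomposition of $\pi_r$ along the tree reduces the problem to the additive polynomials on the residue field and to one identity between $2\times2$ matrices.
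\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a finite extension of $\Qp$, with ring of integers $\OO$, uniformizer $\varpi$, ramification index $e$ and residue field $\Fq\subset\Fbar$, where $q=p^f$. Put $G=\GL_2(F)$ and $K=\GL_2(\OO)$, and let $Z$ be the center of $G$. By the work of Barthel and Livn\'e \cite{bl94}, the supersingular mod $p$ representations of $G$ are, up to twist, the irreducible quotients of the modules $\tau={\rm ind}_{KZ}^G\sigma/(T)$, with $\sigma$ irreducible and $T$ the spherical Hecke operator. Breuil \cite{bre03} computed the pro-$p$-Iwahori invariants of $\tau$ for $F=\Qp$ and deduced that $\tau$ is irreducible. For generic $\sigma$, these invariants were later found by Schein \cite{sch11} for totally ramified $F$ and by Hendel \cite{hen19} for all $F$.

Anandavardhanan and Borisagar \cite{ab15} described $\tau$ by induction from the Iwahori subgroup. This led Anandavardhanan and Jana \cite{aj21} to a further quotient $\pi_r$, whose invariants they determined. Chitrao, Jana and Soneji \cite{cjs26} have since used calculations of the same kind for the universal modules with $r=0,q-1$. Our purpose is to give a simpler proof of the theorem of \cite{aj21}.

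Write $\bar b$ for the reduction of $b\in\OO$, and $[\lambda]$ for the Teichm\"uller lift of $\lambda\in\Fq$. Let $I$ and $I(1)$ consist of the elements of $K$ whose reductions are upper triangular and upper triangular unipotent, respectively. Set
\[
w=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
\beta=\begin{pmatrix}0&1\\ \varpi&0\end{pmatrix},\quad
u(b)=\begin{pmatrix}1&b\\0&1\end{pmatrix},\quad
g_\lambda=u([\lambda])w\beta=\begin{pmatrix}\varpi&[\lambda]\\0&1\end{pmatrix}.
\]
The base $p$ digits of an integer $0\le m\le q-1$ are denoted by $m_0,\dots,m_{f-1}$. We put $m'=q-1-m$, so that $m'_j=p-1-m_j$.

Fix $0<r<q-1$. Let $\chi_r$ be the character of $IZ$ that is trivial on the scalar $\varpi$ and sends $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in I$ to $\bar d^{\,r}$. The compact induction $V={\rm ind}_{IZ}^G\chi_r$ is spanned by the vectors $[g,1]=g[\Id,1]$, subject to $[gh,1]=\chi_r(h)[g,1]$ for $h\in IZ$. The Iwahori-Hecke operators of \cite{bl94} are the $G$-endomorphisms of $V$ given by
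\[
T_{-1,0}[g,1]=\sum_{\lambda\in\Fq}[gg_\lambda,1],\qquad
T_{1,2}[g,1]=\sum_{\lambda\in\Fq}[g\beta u([\lambda])w,1],
\]
and the representation in question is
\[
\pi_r=V/(\Ker T_{-1,0}+\Ker T_{1,2}).
\]
For $n\ge1$ and $0\le k\le q-1$, with the convention $0^0=1$, define
\begin{align*}
s_n^k&=\sum_{\mu\in\Fq^n}\mu_{n-1}^k\,[g_{\mu_0}\cdots g_{\mu_{n-1}},1],\\
t_n^k&=\sum_{\mu\in\Fq^n}\mu_{n-1}^k\,[g_{\mu_0}\cdots g_{\mu_{n-2}}u([\mu_{n-1}])w,1].
\end{align*}
These are the vectors of \cite{aj21}, because $g_{\mu_0}\cdots g_{\mu_{n-1}}=\left(\begin{smallmatrix}\varpi^n&\sum_i[\mu_i]\varpi^i\\0&1\end{smallmatrix}\right)$.

\begin{theorem}[{\cite[Theorem 1.2]{aj21}}]\label{main}
Assume that $0<r_j<p-1$ for all $j$. If $f=1$ and $e>1$, assume also that $2<r<p-3$. Then the images of the following vectors form an $\Fbar$-basis of $\pi_r^{I(1)}$.
\begin{enumerate}
\item If $F=\Qp$: the vectors $[\Id,1]$ and $[\beta,1]$.
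\item If $F\ne\Qp$: the vectors $[\Id,1]$ and $[\beta,1]$, together with
\[
s_n^{q-1-r+p^l},\quad \beta s_n^{q-1-r+p^l},\quad t_n^{r+p^l},\quad \beta t_n^{r+p^l}
\qquad(n\ge2,\ 0\le l\le f-1).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{aj21} the bound $2<r<p-3$ is imposed for $F=\Qp$ as well. We do not need it there. The hypotheses are discussed further in \S\ref{hyp}.
\end{remark}

The proof in \cite{aj21} expands a vector at distance $n$ on the tree as a polynomial in $\mu_0,\dots,\mu_{n-1}$, restricts the exponents of the last variable, and then removes the other variables one at a time. We work from the other end and never form these polynomials. We filter $\pi_r$ so that each layer after the first consists of $q$ copies of the preceding one, permuted by the matrices $u(b)$. The top layer of an invariant vector therefore comes from the layer below by the operator $S=\sum_\lambda g_\lambda$. In the first layer, the candidates are the additive polynomials on $\Fq$, which explains the exponents $p^l$. A single formula then shows that $S$ turns these candidates into new invariants exactly when $F\ne\Qp$.

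Several ingredients come from earlier work. The view of a representation as glued from finite-dimensional pieces on the tree is that of Pa\v{s}k\=unas \cite{pas04}, and was used to study $I(1)$-invariants by Ollivier \cite{oll09} and Gro\ss e-Kl\"onne \cite{gk14}. The splitting into two halves appears for $F=\Qp$ in \cite[Theorem 1.2]{pas10}, where Breuil's theorem is an input. Hu \cite{hu12} uses the two halves, the distance filtration and the operator $S$ for general $F$, and Morra \cite{mor12} uses similar filtrations of $\tau$. Proposition \ref{inv} is a condensed form of the invariance calculation in \cite{hen19,aj21}. What is different here is the proof that there are no other invariants. Apart from the standard description of the tree and Lucas's congruence, everything we use is proved below.

Section \ref{basic} contains two facts about $\Fq$. Section \ref{prelim} describes $\pi_r$ at one vertex and then on the whole tree. The theorem is proved in Section \ref{proof}.

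\section{Two basic results}\label{basic}

Both lemmas are classical. For the first, compare \cite[Lemma 3.1]{pas10}.

\begin{lemma}\label{sums}
Let $0<m<q-1$ and $0\le k\le q-1$. The polynomial $\sum_{\lambda\in\Fq}\lambda^k(\lambda X+Y)^m$ is zero if and only if $k_j<m'_j$ for some $j$. For $k=m'+p^l$ it equals $-m_lX^{m-p^l}Y^{p^l}$.
\end{lemma}

\begin{proof}
For $0\le i<2(q-1)$, the sum $\sum_\lambda\lambda^i$ is $-1$ if $i=q-1$ and is $0$ otherwise. So the polynomial equals $-\binom{m}{k'}X^{k'}Y^{m-k'}$, read as $0$ if $k'>m$. Both claims follow from Lucas's congruence $\binom mi\equiv\prod_j\binom{m_j}{i_j}\pmod p$.
\end{proof}

\begin{lemma}\label{carry}
For $x,y\in\Fq$ we have
\[
[x+y]\equiv[x]+[y]+\sum_{i=1}^{p-1}\binom pi[x^{1/p}]^i[y^{1/p}]^{p-i}\pmod{p^2}.
\]
\end{lemma}

\begin{proof}
Teichm\"uller lifts lie in an unramified extension of $\Qp$, so $[(x+y)^{1/p}]\equiv[x^{1/p}]+[y^{1/p}]\pmod p$. Raise this to the $p$-th power.
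\end{proof}

\section{Preliminaries on the Iwahori-Hecke operators}\label{prelim}

We keep the hypotheses of Theorem \ref{main}, which force $p\ge3$. Put
\[
v=[\beta,1],\qquad v'=[\Id,1],\qquad E=\Fbar v\oplus\Fbar v',\qquad U=\{u(b):b\in\OO\}.
\]
The element $\beta$ exchanges $v$ and $v'$, and it normalizes $I$ and $I(1)$. A matrix $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in I$ acts on $v$ by $\bar a^r$ and on $v'$ by $\bar d^{\,r}$.

Let $A$ and $A'$ be the spans of $Kv$ and $Kv'$. They are the representations of $K$ induced from these two characters. As $\Id$ and the $u([\lambda])w$ represent $K/I$, the space $A$ has basis $v,\ g_\lambda v'$ and the space $A'$ has basis $v',\ g_\lambda v$, with $\lambda\in\Fq$. Thus
\[
W:=A\oplus A'=E\oplus\bigoplus_\lambda g_\lambda E.
\]
We have $T_{1,2}v=\sum_\lambda g_\lambda v\in A'$ and $T_{-1,0}v'=\sum_\lambda g_\lambda v'\in A$, so $T_{1,2}A\subset A'$ and $T_{-1,0}A'\subset A$. Since $V=\bigoplus_{G/KZ}gA=\bigoplus_{G/KZ}gA'$, the kernels can be computed one summand at a time:
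\begin{equation}\label{local}
\Ker T_{-1,0}+\Ker T_{1,2}=\sum_{g\in G/KZ}gR,\qquad
R=(A\cap\Ker T_{1,2})\oplus(A'\cap\Ker T_{-1,0}).
\end{equation}

Put $D=W/R$. Let $P_m$ be the space of homogeneous polynomials of degree $m$ in $\Fbar[X,Y]$, on which $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in K$ acts by $P\mapsto P(\bar aX+\bar cY,\bar bX+\bar dY)$. The next lemma is the usual description of the intertwining operator between principal series of $\GL_2(\Fq)$.

\begin{lemma}\label{model}
There is a $K$-equivariant embedding $D\hookrightarrow P_r\oplus(P_{r'}\otimes\det^r)$ sending $v$ to $(X^r,0)$ and $v'$ to $(0,X^{r'})$. In particular $E\cap R=0$.
\end{lemma}

\begin{proof}
The group $I$ acts on $X^r$ as it does on $v$, so there is a $K$-map $\theta:A\to P_r$ with $\theta(v)=X^r$. The functional $P\mapsto P(0,1)$ transforms under $I$ by $\bar d^{\,r}$, so there is a $K$-map $\iota:P_r\to A'$ given by
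\[
\iota(P)=\sum_{g\in K/I}(g^{-1}P)(0,1)\,gv'=P(0,1)v'+\sum_\lambda P(1,-\lambda)\,g_\lambda v.
\]
It is injective because $r<q$. Since $\iota(X^r)=T_{1,2}v$, we have $T_{1,2}|_A=\iota\theta$, and so $A\cap\Ker T_{1,2}=\Ker\theta$.

In $P_{r'}\otimes\det^r$, the vector $X^{r'}$ and the functional $P\mapsto P(0,1)$ transform by $\bar d^{\,r}$ and $\bar a^r$, respectively. The same argument therefore applies with $v$ and $v'$ exchanged, the composite now being $(-1)^rT_{-1,0}|_{A'}$.
\end{proof}

We identify $D$ with its image. Then
\begin{equation}\label{neighbours}
g_\lambda v'=\bigl((\lambda X+Y)^r,0\bigr),\qquad
g_\lambda v=\bigl(0,(-1)^r(\lambda X+Y)^{r'}\bigr).
\end{equation}
An element of $I(1)$ with upper right entry $b$ acts on $D$ by $Y\mapsto Y+\bar bX$. Let $L$ be the space of vectors of $D$ that are $U$-invariant modulo $E$. For $x\in L$ we get an additive map
\[
\phi_x:\Fq\to E,\qquad \phi_x(\bar b)=u(b)x-x.
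\]
Finally, let $x_l$ and $x'_l$ be the images in $D$ of $s_1^{r'+p^l}$ and $t_1^{r+p^l}$, for $0\le l\le f-1$.

\begin{corollary}\label{vertex}
The following statements hold in $D$.
\begin{enumerate}
\item $s_1^k=0$ if and only if $k_j<r'_j$ for some $j$, and $t_1^k=0$ if and only if $k_j<r_j$ for some $j$.
\item $D^U=E$, and $v,v',x_0,\dots,x_{f-1},x'_0,\dots,x'_{f-1}$ is a basis of $L$.
\item Up to nonzero constant factors, $\phi_{x_l}(t)=t^{p^l}v$ and $\phi_{x'_l}(t)=t^{p^l}v'$.
\end{enumerate}
\end{corollary}

\begin{proof}
We have $s_1^k=\sum_\lambda\lambda^kg_\lambda v'$ and $t_1^k=\sum_\lambda\lambda^kg_\lambda v$. So \eqref{neighbours} and Lemma \ref{sums} give (1). As $r_l,r'_l\neq0$, they also show that $x_l$ and $x'_l$ are nonzero multiples of $(X^{r-p^l}Y^{p^l},0)$ and $(0,X^{r'-p^l}Y^{p^l})$. This gives (3).

For (2), set $X=1$. Each component of a vector of $D$ becomes a polynomial $Q(Y)$ of degree less than $q$, which is determined by its values on $\Fq$. If $Q(Y+t)=Q(Y)$ for all $t\in\Fq$, then $Q$ is constant. If $Q(Y+t)-Q(Y)$ is constant for each $t$, then $Q-Q(0)$ is additive on $\Fq$. It is then a linear combination of the $Y^{p^l}$, since these $f$ functions form a basis of ${\rm Hom}(\Fq,\Fbar)$.
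\end{proof}

We now pass to the whole tree. Let $\Gamma_n=\{g_{\mu_0}\cdots g_{\mu_{n-1}}:\mu\in\Fq^n\}$, with $\Gamma_0=\{\Id\}$, and let $\Gamma=\bigcup_{n\geq0}\Gamma_n$. Fix a complement $C$ of $E$ in $D$ that contains all the $x_l$ and $x'_l$.

\begin{proposition}\label{normal}
The natural map $D\to\pi_r$ is injective, and
\[
\pi_r=E\oplus\bigoplus_{\gamma\in\Gamma\sqcup\beta\Gamma}\gamma C.
\]
\end{proposition}

\begin{proof}
The vertices and oriented edges of the Bruhat-Tits tree are $G/KZ$ and $G/IZ$. The vectors $v,v'$ are the two orientations of the edge joining $KZ$ to $\beta KZ$. The set $\Gamma_n\sqcup\beta\Gamma_n$ represents the vertices at distance $n$ from this edge. Every other edge joins a unique such representative $\gamma$ to some $\gamma g_\lambda$, and its two orientations span $\gamma g_\lambda E$. Hence
\begin{equation}\label{tree}
V=E\oplus\bigoplus_{\gamma\in\Gamma\sqcup\beta\Gamma}\gamma B,
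\end{equation}
where $B=\bigoplus_\lambda g_\lambda E$.

Let $V_n$ be the sum of $E$ and the terms with $\gamma$ at distance less than $n$. If $\gamma$ is at distance $n$, then $\gamma E\subset V_n$, so $V_{n+1}/V_n$ is the direct sum of the spaces $\gamma W/\gamma E$ over these $\gamma$. By induction on $n$, the decomposition \eqref{tree} therefore holds for \emph{every} complement $B$ of $E$ in $W$. Take $B=R\oplus\widetilde C$, where $\widetilde C\subset W$ is a lift of $C$. By \eqref{local}, passing to $\pi_r$ deletes exactly the summands $\gamma R$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

From now on all vectors lie in $\pi_r$. With $S=\sum_\lambda g_\lambda$, we have
\begin{equation}\label{powers}
s_n^{q-1-r+p^l}=S^{n-1}x_l,\qquad t_n^{r+p^l}=S^{n-1}x'_l.
\end{equation}
Let $J$ be the span of these vectors for $n\ge2$ and all $l$ if $F\ne\Qp$, and let $J=0$ if $F=\Qp$. We must show that $\pi_r^{I(1)}=E+J+\beta J$, and that the listed vectors are independent.

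\subsection{A set of $I(1)$-invariants}

Let $h=\left(\begin{smallmatrix}1+\varpi a&b\\ \varpi c&1+\varpi d\end{smallmatrix}\right)\in I(1)$ and $\lambda\in\Fq$, and put $\mu=\lambda-\bar b$. Multiplying out gives
\begin{equation}\label{commute}
hg_\mu=g_\lambda h_\lambda,\qquad
h_\lambda=\begin{pmatrix}1+\varpi(a-c[\lambda])&b_\lambda\\ \varpi^2c&1+\varpi(d+c[\mu])\end{pmatrix}\in I(1),
\end{equation}
where
\begin{equation}\label{entry}
b_\lambda=\frac{[\mu]+b-[\lambda]}{\varpi}+a[\mu]-d[\lambda]-c[\lambda][\mu].
\end{equation}
Thus $(h-1)Sy=\sum_\lambda g_\lambda(h_\lambda-1)y$ for every $y\in\pi_r$. In particular $S$ preserves $\pi_r^{I(1)}$, and
\begin{equation}\label{key}
(h-1)Sx=\sum_{\lambda\in\Fq}g_\lambda\,\phi_x(\bar b_\lambda)\qquad(x\in L).
\end{equation}

\begin{proposition}\label{inv}
The space $E+J+\beta J$ is contained in $\pi_r^{I(1)}$.
\end{proposition}

\begin{proof}
Both $S$ and $\beta$ preserve $\pi_r^{I(1)}$, which contains $E$. So it suffices to show that $Sx_l$ and $Sx'_l$ are invariant when $F\ne\Qp$.

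Apply Lemma \ref{carry} to $[\mu]=[\lambda+(-\bar b)]$ in \eqref{entry}. It shows that $\bar b_\lambda$ is a polynomial of degree at most $2$ in $\lambda$, plus $\overline{p/\varpi}$ times a polynomial of degree at most $p-1$ in $\lambda^{1/p}$. The second term vanishes if $e>1$. Hence the function $\lambda\mapsto\bar b_\lambda^{\,p^l}$ is a linear combination of functions $\lambda^k$ with
\[
k=ip^j,\qquad 0\le j\le f-1,\qquad 0\le i\le p-1,\qquad\text{and $i\le2$ if $e>1$.}
\]
By \eqref{key} and Corollary \ref{vertex}(3), the vectors $(h-1)Sx_l$ and $(h-1)Sx'_l$ are linear combinations of the corresponding $t_1^k$ and $s_1^k$.

These all vanish by Corollary \ref{vertex}(1). Indeed, if $f>1$, then $k$ has a zero digit while $r$ and $r'$ have none. If $f=1$, then $e>1$, and $k\le2<\min(r,r')$.
\end{proof}

\subsection{Linear independence}\label{indep}

For $x\in C$ we have $S^nx=\sum_{\gamma\in\Gamma_n}\gamma x$. By Proposition \ref{normal}, the maps $S^n$ and $\beta S^n$, for $n\geq1$, are injective on $C$, and the sum of their images and $E$ is direct. The $x_l,x'_l$ are linearly independent elements of $C$. So, by \eqref{powers}, the vectors in Theorem \ref{main} are linearly independent.

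\subsection{Auxiliary lemmas}

Put
\[
M_n=E\oplus\bigoplus_{i<n}\ \bigoplus_{\gamma\in\Gamma_i}\gamma C,\qquad M=\bigcup_nM_n.
\]
Then $M_1=D$ and $M_{n+1}=D+\sum_\lambda g_\lambda M_n$. By \eqref{commute} and induction, each $M_n$ is stable under $I(1)$. As $\beta E=E$ and $g_\lambda E\subset D$, Proposition \ref{normal} gives
\begin{align}
&\pi_r=M+\beta M,\qquad M\cap\beta M=E,\label{halves}\\
&(M_n/E)^{\oplus q}\xrightarrow{\ \sim\ }M_{n+1}/D,\qquad (y_\lambda)_\lambda\mapsto\sum_\lambda g_\lambda y_\lambda.\label{branch}
\end{align}
Let $N$ be the space of vectors of $M$ that are $U$-invariant modulo $E$. Thus $N\cap D=L$, and $J\subset N$ by Proposition \ref{inv}.

\begin{lemma}\label{descent}
If $n\ge1$ and $y\in N\cap M_{n+1}$, then $y\in D+Sy_0$ for some $y_0\in N\cap M_n$.
\end{lemma}

\begin{proof}
Write $y\equiv\sum_\lambda g_\lambda y_\lambda\pmod D$ with $y_\lambda\in M_n$. By \eqref{commute}, $U$ permutes the summands in \eqref{branch}, and it fixes the class of $y$. The identity $u([\lambda])g_0=g_\lambda$ now gives $y_\lambda\equiv y_0\pmod E$, so $y\in D+Sy_0$. The identity $u(\varpi b)g_0=g_0u(b)$ gives $u(b)y_0\equiv y_0\pmod E$ for all $b\in\OO$, so $y_0\in N$.
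\end{proof}

\begin{lemma}\label{qp}
Suppose that $F=\Qp$. If $x\in L$, $z\in D$ and $z+Sx\in N$, then $x\in E$.
\end{lemma}

\begin{proof}
Let $\rho:D\to\Fbar^{\,2}$ evaluate both components at $(X,Y)=(0,1)$. This map is $U$-invariant and kills $E$. By \eqref{neighbours}, the map $\xi\mapsto\rho(g_\lambda\xi)$ on $E$ is injective and independent of $\lambda$.

Take $h=u(1)$. Then $b_\lambda=([\lambda-1]+1-[\lambda])/\varpi$, so $\sum_\lambda b_\lambda=p/\varpi$, which is a unit. By \eqref{key} and the additivity of $\phi_x$,
\[
0=\rho\bigl((h-1)(z+Sx)\bigr)=\rho\bigl(g_0\,\phi_x(\overline{p/\varpi})\bigr).
\]
So the additive map $\phi_x$ kills a generator of $\mathbb F_p$. Hence $\phi_x=0$, and $x\in D^U=E$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

We first show that $N\cap M_n\subset L+J$, by induction on $n$. The case $n=1$ is the definition of $L$. Let $y\in N\cap M_{n+1}$. By Lemma \ref{descent}, the induction hypothesis and the inclusion $SJ\subset J$, we have $y\in D+Sx+J$ for some $x\in L$.

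If $F\ne\Qp$, then $Sx\in SE+J$ by Corollary \ref{vertex}(2). If $F=\Qp$, then $J=0$ and $Sx\in SE$ by Lemma \ref{qp}. As $SE\subset D$, we get $y\in D+J$ in both cases. Since $y\in N$ and $J\subset N$, it follows that $y\in L+J$. Thus $N=L+J$.

Now let $y\in\pi_r^{I(1)}$, and write $y=y_1+\beta y_2$ with $y_1,y_2\in M$. The spaces $M$ and $\beta M$ are stable under $I(1)$, so \eqref{halves} shows that $y_1$ and $y_2$ are $I(1)$-invariant modulo $E$. They therefore lie in $N=L+J$. After subtracting from $y$ an element of $J+\beta J$, we may assume that $y_1,y_2\in D$.

The group $U$ fixes $\beta D$ pointwise, because $\beta^{-1}u(b)\beta\equiv\Id\pmod\varpi$. Hence $y_1\in D^U=E$. The same argument, applied to $\beta y=y_2+\beta y_1$, gives $y_2\in E$. So $\pi_r^{I(1)}\subset E+J+\beta J$. Together with Proposition \ref{inv} and \S\ref{indep}, this proves the theorem.\qed

\subsection{A remark on the hypotheses}\label{hyp}

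When $f=1$ and $e>1$, the bound $2<r<p-3$ cannot be relaxed. Indeed, for $h=\left(\begin{smallmatrix}1&0\\ \varpi&1\end{smallmatrix}\right)$ we have $\bar b_\lambda=-\lambda^2$. By \eqref{key}, the vectors $(h-1)Sx_0$ and $(h-1)Sx'_0$ are then nonzero multiples of $t_1^2$ and $s_1^2$. By Corollary \ref{vertex}(1), the first is nonzero if $r\le2$ and the second is nonzero if $r\ge p-3$.

When $f>1$, it is enough to assume that $r$ and $r'$ each have at least two nonzero digits, provided that one omits the vectors arising from $x_l$ when $r_l=0$ and from $x'_l$ when $r'_l=0$. In those cases the monomial containing $Y^{p^l}$ does not occur in the corresponding component of $D$, by \eqref{neighbours} and Lucas's congruence. So Corollary \ref{vertex} holds with these omissions. Each exponent $k$ in Proposition \ref{inv} has at most one nonzero digit, so $s_1^k$ and $t_1^k$ still vanish. The rest of the proof is unchanged.

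\begin{thebibliography}{99}

\bibitem{ab15} U. K. Anandavardhanan and G. H. Borisagar, \emph{Iwahori-Hecke model for supersingular representations of $\GL_2(\Qp)$}, J. Algebra \textbf{423} (2015), 1--27.

\bibitem{aj21} U. K. Anandavardhanan and A. Jana, \emph{Iwahori-Hecke model for mod $p$ representations of $\GL(2,F)$}, Pacific J. Math. \textbf{315} (2021), 255--283. Numbering as in arXiv:2101.11458.

\bibitem{bl94} L. Barthel and R. Livn\'e, \emph{Irreducible modular representations of $\GL_2$ of a local field}, Duke Math. J. \textbf{75} (1994), 261--292.

\bibitem{bre03} C. Breuil, \emph{Sur quelques repr\'esentations modulaires et $p$-adiques de $\GL_2(\Qp)$. I}, Compositio Math. \textbf{138} (2003), 165--188.

\bibitem{cjs26} A. Chitrao, A. Jana and A. Soneji, \emph{On the $I(1)$-invariants: Non-abelian Hecke algebra case}, arXiv:2604.20218.

\bibitem{gk14} E. Gro\ss e-Kl\"onne, \emph{$p$-torsion coefficient systems for ${\rm SL}_2(\Qp)$ and $\GL_2(\Qp)$}, arXiv:1408.3367.

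\bibitem{hen19} Y. I. Hendel, \emph{On the universal mod $p$ supersingular quotients for $\GL_2(F)$ over $\Fbar$ for a general $F/\Qp$}, J. Algebra \textbf{519} (2019), 1--38.

\bibitem{hu12} Y. Hu, \emph{Diagrammes canoniques et repr\'esentations modulo $p$ de $\GL_2(F)$}, J. Inst. Math. Jussieu \textbf{11} (2012), 67--118.

\bibitem{mor12} S. Morra, \emph{On some representations of the Iwahori subgroup}, J. Number Theory \textbf{132} (2012), 1074--1150.

\bibitem{oll09} R. Ollivier, \emph{Le foncteur des invariants sous l'action du pro-$p$-Iwahori de $\GL_2(F)$}, J. Reine Angew. Math. \textbf{635} (2009), 149--185.

\bibitem{pas04} V. Pa\v{s}k\=unas, \emph{Coefficient systems and supersingular representations of $\GL_2(F)$}, M\'em. Soc. Math. Fr. \textbf{99} (2004).

\bibitem{pas10} V. Pa\v{s}k\=unas, \emph{Extensions for supersingular representations of $\GL_2(\Qp)$}, Ast\'erisque \textbf{331} (2010), 317--353. Numbering as in arXiv:0710.1053.

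\bibitem{sch11} M. M. Schein, \emph{An irreducibility criterion for supersingular mod $p$ representations of $\GL_2(F)$ for totally ramified extensions $F$ of $\Qp$}, Trans. Amer. Math. Soc. \textbf{363} (2011), 6269--6289.

\end{thebibliography}

\end{document}
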